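\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\id}{\mathrm{id}}

\title[Noncommutative Flag Manifolds]{A Classification of Noncommutative Flag Manifolds by their Relative Hopf Modules}
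\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the quantum homogeneous spaces whose relative Hopf modules obey the branching rules of a classical flag manifold $G/L_S$. The classification holds for every simple Lie type, every Levi subgroup, and every fixed positive $q\neq 1$. Each such space belongs to an explicit family, with one complex parameter for each simple root outside $S$. We determine the members of these families that arise from actions on $C^*$-algebras. In particular, a compact quantum generalised Grassmannian admits a non-standard version precisely when it is irreducible. This extends earlier work of Podle\'s and of De Commer and Yamashita for the quantum spheres, and of Hoshino for the full flag manifolds of type $A$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine all quantum homogeneous spaces of a Drinfeld--Jimbo quantum group whose homogeneous vector bundles behave like those of a classical flag manifold. The basic examples are the quantum flag manifolds $\OO_q(G/L_S)$. By Takeuchi's equivalence~\cite{Tak}, their relative Hopf modules are indexed by the representations of the Levi subgroup $L_S$, and a substantial complex geometry has been built on this fact. When $G/L_S$ is irreducible, meaning Hermitian symmetric, Heckenberger and Kolb found a canonical de Rham complex~\cite{HK}. D\'iaz Garc\'ia, Krutov, \'O Buachalla, Somberg, and Strung then equipped every finitely generated relative Hopf module with a covariant holomorphic structure~\cite{DKOSS}. The holomorphic sections of the line modules were computed in~\cite{CDO}, and Tanisaki has recently computed the Dolbeault cohomology in all degrees~\cite{Tan}.

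This theory concerns one particular quantisation of $G/L_S$, and there are others. Already for the two-sphere, Podle\'s found a one-parameter family~\cite{Pod}. In higher rank, the homogeneous Poisson structures on flag manifolds come in families~\cite{DGS,Lu}, which have been quantised by means of generalised Verma modules and dynamical twists~\cite{EEM,KMST}. For numerical values of $q$, such quantisations were studied through deformed enveloping algebras by De Commer~\cite{DC} and Hoshino~\cite{Ho1}. For the irreducible flag manifolds there are also constructions from coideal subalgebras and from the cyclotomic Knizhnik--Zamolodchikov equations~\cite{DNTY1,DNTY2}.

One would like to know whether this list is complete. Over formal power series the problem belongs to deformation theory, and for symmetric spaces it was treated in~\cite{DNTY2}. For a fixed number $q$ there is no classical limit to deform from, and much less is known. The homogeneous spaces of quantum $SU(2)$ were classified by De Commer and Yamashita~\cite{DY2}. The closest precedent for the present paper is the work of Hoshino~\cite{Ho2}, who formulated the problem in terms of module categories and solved it for the full flag manifolds of type $A$. To our knowledge, the other Lie types and the partial flag manifolds have remained open.

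Our main result, Theorem~\ref{thm:main}, solves the problem for all $G$ and all $S$. We assume only that the relative Hopf modules form a semisimple category in which tensoring with a representation follows the classical branching rules. We prove that, after replacing $S$ by a Weyl conjugate, the space is one of the algebras $B^t_S$ obtained from parabolic Verma modules. Here $t$ consists of one complex number for each simple root outside $S$, and is subject to an explicit non-resonance condition. The point $t=0$ gives a standard quantum flag manifold. The families themselves are essentially those of the papers cited above. What is new is that nothing else occurs.

In Theorem~\ref{thm:unitary} we determine which of these spaces come from actions on $C^*$-algebras. The non-zero parameters must be negative, and their positions must single out a Hermitian symmetric space inside $G/L_S$. This gives a characterisation of the family studied in~\cite{HK,DKOSS} which makes no mention of differential calculi: among the compact quantum generalised Grassmannians, the irreducible ones are exactly those that are not rigid (Corollary~\ref{cor:grass}).

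The proof needs no presentation of the representation category, and no case analysis. Its starting point is that the branching rules alone force a copy of the quantum homogeneous coordinate ring to appear among the morphisms between line modules. In the standard case this is the ring of holomorphic sections~\cite{CDO}. Taking the fibre at the base point, as in the equivariant Serre correspondence of~\cite{BK}, turns each relative Hopf module into a representation of the quantum parabolic subalgebra. A rank one calculation then produces the missing lowering operators. These can degenerate if the complex structure has been badly chosen, and we find a good choice by minimising a norm over the finitely many possibilities.

In \S\ref{sec:prelim} we fix notation and define noncommutative flag manifolds. In \S\ref{sec:models} we construct the families and compute a numerical invariant which separates their members.

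In \S\ref{sec:fibre}, the core of the paper, we recover the action of a deformed enveloping algebra from the branching rules. In \S\ref{sec:class} we deduce the algebraic and the $C^*$-algebraic classifications.

\section{Preliminaries}\label{sec:prelim}

In this section we collect what we need about quantum groups, Levi subalgebras, and module categories. We work over $\bC$ throughout.

\subsection{Drinfeld--Jimbo Quantum Groups}

Let $\fg$ be a complex simple Lie algebra, with simple roots $\Pi=\{\alpha_i\}$, positive roots $R^+$, Weyl group $W$, and longest element $w_0$. We write $P\supseteq P^+$ for the integral and the dominant weights, $Q^+$ for the monoid generated by $\Pi$, and $\rho$ for the half-sum of the positive roots. The invariant form is normalised so that short roots have squared length $2$.

The Hopf $*$-algebras $U_q(\fg)$ and $U_{1/q}(\fg)$ are isomorphic, compatibly with their Levi subalgebras. So among positive $q\neq1$ we may, and always will, assume that
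\[
q>1 .
\]
Put $U:=U_q(\fg)$ and $q_i:=q^{(\alpha_i,\alpha_i)/2}$. We use the presentation of~\cite{DKOSS}, in which $K_i$ acts on vectors of weight $\mu$ by $q^{(\mu,\alpha_i)}$, and
\begin{gather*}
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\qquad E_i^*=K_iF_i,\qquad K_i^*=K_i,\\
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes 1+K_i^{-1}\otimes F_i .
\end{gather*}

Let $\cC$ be the tensor category of finite-dimensional type-$1$ modules. Duals are taken so that the canonical maps $V^*\otimes V\to\bC$ and $\bC\to V\otimes V^*$ are $U$-linear. For $\tau\in P^+$, let $V_\tau$ be the simple module with highest weight vector $v_\tau$, and let $v_\tau^*\in V_\tau^*$ be the dual lowest weight vector. The $\nu$-weight space of a module $N$ is denoted by $N[\nu]$. A weight vector is \emph{singular} if it is killed by all the $E_i$.

The following is the quantum form of a lemma of Parthasarathy, Ranga Rao, and Varadarajan~\cite{PRV}.

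\begin{lem}\label{lem:PRV}
Let $\tau\in P^+$, and put $\tau_i:=(\tau,\alpha_i^\vee)$.
\begin{enumerate}
\item Let $N$ be a weight module over the subalgebra generated by the $E_i$ and $K_i^{\pm1}$. Then $v_\tau^*\otimes\id$ maps the singular vectors of weight $\tau+\nu$ in $V_\tau\otimes N$ bijectively onto $\{n\in N[\nu]\mid E_i^{\tau_i+1}n=0\text{ for all }i\}$.
\item Let $X\in\cC$. Then evaluation at $v_\tau$ maps the vectors of weight $\nu-\tau$ in $X\otimes V_\tau^*$ that are killed by all $F_i$ bijectively onto $\{x\in X[\nu]\mid F_i^{\tau_i+1}x=0\text{ for all }i\}$.
\end{enumerate}
\end{lem}
\begin{proof}
By duality, the singular vectors in (1) are the module maps $V_\tau^*\otimes\bC_{\tau+\nu}\to N$. Over the algebra generated by the $E_i$, the module $V_\tau^*$ is generated by $v_\tau^*$ with defining relations $E_i^{\tau_i+1}v^*_\tau=0$. This gives (1), and (2) is proved in the same way.
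\end{proof}

\subsection{Levi and Parabolic Subalgebras}

Let $S\subseteq\Pi$, and write $i\in S$ for $\alpha_i\in S$. The Levi subalgebra $U_q(\fl_S)$ is generated by all the $K_i^{\pm1}$ and by $E_j,F_j$, for $j\in S$. Adjoining the remaining $E_i$ gives the parabolic subalgebra $U_q(\fp_S)$. Let $R_S^+$ and $W_S$ be the positive roots and Weyl group of $\fl_S$, and let $w_S$ be the longest element of $W_S$. We put
\[
\Xi_S:=R^+\setminus R_S^+,\qquad Z_S:=\prod_{\beta\in\Xi_S}(1-e^{-\beta})^{-1}.
\]
The simple finite-dimensional $U_q(\fl_S)$-modules $Y_\mu$ with weights in $P$ are indexed by
\[
P_S^+:=\{\mu\in P\mid(\mu,\alpha_j)\geq0\text{ for }j\in S\}.
\]
The one-dimensional ones, written $\bC_\lambda$, are indexed by
\[
\Lambda_S:=\{\lambda\in P\mid(\lambda,\alpha_j)=0\text{ for }j\in S\}.
\]
We put $\Lambda_S^+:=\Lambda_S\cap P^+$. We write $\tau\gg0$ to mean that $\tau\in\Lambda_S^+$ and that $(\tau,\alpha_i)$ is sufficiently large for every $i\notin S$.

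In a module whose weights are bounded above by $\mu$, the \emph{depth} of the weight $\mu-\sum n_i\alpha_i$ is $\sum_{i\notin S}n_i$. The parabolic Verma module with highest weight $\mu\in P_S^+$ has character $\ch Y_\mu\cdot Z_S$. If $(\mu,\alpha_i^\vee)\geq n$ for all $i\notin S$, then it agrees with its quotient $V_\mu$ in depth at most $n$.

Finally, a root $\beta\in\Xi_S$ does not lie in the span of $S$. So we can choose $\mu_\beta\in P$ with
\begin{equation}\label{eq:mubeta}
(\mu_\beta,\beta)=0,\qquad(\mu_\beta,\alpha_j)>0\ \text{ for }j\in S,\qquad(\mu_\beta,\beta')\neq0\ \text{ for }\beta'\in R^+\setminus\{\beta\}.
\end{equation}

\subsection{Relative Hopf Modules and Module Categories}

By a \emph{module category} we mean a semisimple linear category with a left action of $\cC$, in which every object is a finite direct sum of simple objects with scalar endomorphisms. Associativity constraints are suppressed from the notation.

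\begin{defn}\label{def:flag}
A module category is of \emph{flag type $S$} if its simple objects are given a labelling $\{m_\mu\}_{\mu\in P_S^+}$ such that, for all $V\in\cC$, the multiplicity of $m_\nu$ in $V\otimes m_\mu$ equals that of $Y_\nu$ in $V\otimes Y_\mu$. The objects $m_\lambda$, for $\lambda\in\Lambda_S$, are called \emph{line modules}.
\end{defn}

Let $B$ be a $U$-module algebra which is a direct sum of objects of $\cC$. A \emph{relative Hopf module} is a right $B$-module $\mathcal F$ which is also a direct sum of objects of $\cC$, with $U$-linear action map $\mathcal F\otimes B\to\mathcal F$. (This is the mirror image of the convention in~\cite{DKOSS}.) The category $\cC$ acts on these modules by $\mathcal F\mapsto V\otimes\mathcal F$.

\begin{defn}
We call $B$ a \emph{noncommutative flag manifold of type $S$} if its finitely generated relative Hopf modules form a module category of flag type $S$, with $m_0=B$.
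\end{defn}

Conversely, every module category of flag type arises in this way from the internal endomorphism algebra $\bigoplus_{\tau\in P^+}V_\tau^*\otimes\Hom(m_0,V_\tau\otimes m_0)$, and an equivalence preserving $m_0$ induces an isomorphism of module algebras~\cite{Os,DY1}. So it suffices to classify the categories. By Takeuchi's equivalence, the standard quantum flag manifold $\OO_q(G/L_S)$ corresponds to the category $\cC_S$ of finite direct sums of the modules $Y_\mu$.

A category of flag type has several labellings. Consider the finite set
\[
\cW_S:=\{w\in W\mid wS\subseteq\Pi\}.
\]
If $\cM$ has flag type $S$ and $w\in\cW_S$, then $m^w_{w\mu}:=m_\mu$ is a labelling of flag type $wS$, since the characters of $\cC$ are $W$-invariant. We denote the relabelled category by $\cM^w$, and note that $m_0^w=m_0$. Classically, the elements of $\cW_S$ correspond to the invariant complex structures on $G/L_S$.

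We will also use partial traces. For $h\in\End(V\otimes m)$, let $\mathrm{tr}_V(h)$ be the composite
\[
m\longrightarrow V^*\otimes V\otimes m\xrightarrow{\ 1\otimes h\ }V^*\otimes V\otimes m\longrightarrow m .
\]
Here the first arrow comes from the invariant vector $\sum_ke^k\otimes K_{2\rho}^{-1}e_k$, where $\{e_k\}$ and $\{e^k\}$ are dual bases and $K_{2\rho}$ acts on weight $\nu$ by $q^{2(\rho,\nu)}$. For $\tau\in P^+$ and $\mu\in P_S^+$, the object $m_{\mu+\tau}$ occurs exactly once in $V_\tau\otimes m_\mu$. We denote by
\[
d(\tau,\mu)\in\bC
\]
the partial trace of the corresponding idempotent. These numbers are invariants of the labelled category.

\section{A Family of Noncommutative Flag Manifolds}\label{sec:models}

In this section we construct the categories that appear in the classification. Closely related constructions can be found in~\cite{DC,EEM,Ho1,KMST}. We give proofs because we need the exact range of the parameters, including the degenerate values.

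\subsection{Deformed Enveloping Algebras}

For complex tuples $a=(a_i)$ and $b=(b_i)$, let $U^{a,b}$ be the algebra with the same generators and relations as $U$, except that
\begin{equation}\label{eq:EF}
[E_i,F_j]=\delta_{ij}\frac{a_iK_i-b_iK_i^{-1}}{q_i-q_i^{-1}} .
\end{equation}
If no $a_ib_i$ vanishes, then rescaling the generators identifies $U^{a,b}$ with $U$. In $U$, the Serre elements in the $F_i$ commute with the $E_k$ as a consequence of \eqref{eq:EF} and the weight relations alone, and symmetrically~\cite[Chapter 4]{Jan}. These are polynomial identities in $(a,b)$, so they hold for all $(a,b)$. Hence so does the triangular decomposition, whose proof rests on them.

A direct check shows that $U^{a,b}$ is a left $U$-comodule algebra under
\begin{equation}\label{eq:coaction}
K_i\mapsto K_i\otimes K_i,\qquad E_i\mapsto E_i\otimes K_i+1\otimes E_i,\qquad F_i\mapsto a_iF_i\otimes1+K_i^{-1}\otimes F_i .
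\end{equation}
Thus $\cC$ acts on $U^{a,b}$-modules.

For $\mu\in P$, let $M(\mu)$ be the Verma module of $U^{a,b}$, and $L(\mu)$ its simple quotient. For $\beta=\sum n_i\alpha_i\in Q^+$, put $a^\beta:=\prod a_i^{n_i}$, and similarly for other tuples. Up to a non-zero factor independent of $(a,b)$, the determinant of the Shapovalov form on $M(\mu)[\mu-\eta]$ is
\begin{equation}\label{eq:det}
\prod_{\beta\in R^+}\prod_{n\geq1}\Big(a^\beta q^{2(\mu+\rho,\beta)}-b^\beta q^{n(\beta,\beta)}\Big)^{\mathsf p(\eta-n\beta)},
\end{equation}
where $\mathsf p$ is Kostant's partition function. When no $a_ib_i$ vanishes this is the determinant formula for $U$~\cite[Proposition 1.9]{DK} after rescaling, and both sides are polynomial in $(a,b)$.

From now on we assume that $a_j=b_j=1$ for $j\in S$, so that $U^{a,b}$ contains $U_q(\fp_S)$. For $\mu\in P_S^+$, we write $M_S(\mu)$ for the quotient of $M(\mu)$ by the submodule generated by the singular vectors $F_j^{(\mu,\alpha_j^\vee)+1}\cdot1$, for $j\in S$. As a module over the $F_i$ it does not depend on $(a,b)$, so its character is $\ch Y_\mu\cdot Z_S$.

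\begin{defn}
The pair $(a,b)$ is \emph{non-resonant} if $a^\beta\neq q^{k(\beta,\beta)}b^\beta$, for all $\beta\in\Xi_S$ and all $k\in\bZ$.
\end{defn}

\begin{prop}\label{prop:simple}
\hfill
\begin{enumerate}
\item Let $\mu\in P_S^+$. If $a^\beta q^{2(\mu+\rho,\beta)}\neq b^\beta q^{n(\beta,\beta)}$ for all $\beta\in\Xi_S$ and $n\geq1$, then $M_S(\mu)$ is simple.
\item The module $M_S(\mu)$ is simple for every $\mu\in P_S^+$ if and only if $(a,b)$ is non-resonant.
\end{enumerate}
The same statements hold with $\fg$ replaced by a Levi subalgebra containing $\fl_S$.
\end{prop}
\begin{proof}
1. The group $W_S$ permutes $\Xi_S$, preserving $a^\beta$, $b^\beta$, and $(\beta,\beta)$. So the hypothesis also holds for every $\nu$ in the dot orbit $W_S\cdot\mu$. For such a $\nu$, the only vanishing factors of \eqref{eq:det} have $\beta\in R_S^+$ and $n=(\nu+\rho,\beta^\vee)$. They vanish to first order when each $a_i$ is replaced by $(1+\varepsilon)a_i$. As in~\cite[Chapter 5]{Hum}, the Jantzen filtration of this deformation therefore satisfies
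\[
\sum_{k>0}\ch M(\nu)^k=\sum_{\beta\in R_S^+,\ (\nu+\rho,\beta^\vee)>0}\ch M(s_\beta\cdot\nu).
\]
Since $M(\nu)^1$ is the maximal submodule, it follows by induction that every composition factor of $M(\mu)$ has highest weight in $W_S\cdot\mu$. Hence every singular vector of $M_S(\mu)$ has depth $0$. The depth $0$ part is the simple module $Y_\mu$, so $M_S(\mu)$ is simple.

2. Sufficiency follows from (1). Conversely, suppose that $a^\beta=q^{k(\beta,\beta)}b^\beta$, with $\beta\in\Xi_S$. Choose $\mu\in P$ with $(\mu+\rho,\beta^\vee)=1-k$. After adding a large multiple of the weight $\mu_\beta$ of \eqref{eq:mubeta}, we may assume that $\mu\in P_S^+$ and that $M_S(\mu)$ agrees with $M(\mu)$ in weight $\mu-\beta$. The determinant \eqref{eq:det} vanishes for $\eta=\beta$, so $M_S(\mu)$ is not simple.
\end{proof}

\subsection{The Module Categories}

Let $\cM_S^{a,b}$ be the category of $U^{a,b}$-modules that are finite direct sums of the $L(\mu)$, for $\mu\in P_S^+$.

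\begin{prop}\label{prop:existence}
If $(a,b)$ is non-resonant, then $\cM_S^{a,b}$ is a module category of flag type $S$, with $m_\mu=L(\mu)$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:simple} we have $\ch L(\mu)=\ch Y_\mu\cdot Z_S$. Hence $V\otimes L(\mu)$ has finite length, and its composition multiplicities are those required by Definition~\ref{def:flag}. It remains to split an arbitrary extension
\[
0\to L(\nu)\to N\to L(\nu')\to0
\]
of weight modules, with $\nu,\nu'\in P_S^+$. Such an $N$ is locally finite over $U_q(\fl_S)$. Lift the highest weight vector of $L(\nu')$ to a vector $n$ of weight $\nu'$ killed by the $E_j$, for $j\in S$. Unless $\nu>\nu'$, the vector $n$ is singular for weight reasons. It then generates a quotient of the simple module $M_S(\nu')$, which splits the extension. If $\nu>\nu'$, we first pass to restricted duals, using the anti-automorphism that exchanges $E_i$ with $F_i$ and fixes $K_i$.
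\end{proof}

When all $a_i=1$ and $b=t$, we write $U^t$ and $\cM_S^t$, and we denote the corresponding noncommutative flag manifold by $B_S^t$. Thus $t$ is a point of $\bC^{\Pi\setminus S}$, extended by $t_j=1$ for $j\in S$. It is non-resonant when
\begin{equation}\label{eq:nonres}
t^\beta\notin q^{(\beta,\beta)\bZ},\qquad\text{for all }\beta\in\Xi_S .
\end{equation}

For $\chi\in\Lambda_S$, define $t(\chi)$ by $t(\chi)_i:=q^{-2(\chi,\alpha_i)}$. Multiplying $E_i$ and $K_i$ by $q^{(\chi,\alpha_i)}$ identifies the comodule algebra $U^{t(\chi)}$ with $U$. It takes $M_S(\mu)$ to the usual parabolic Verma module of highest weight $\mu+\chi$, which for $\chi\gg0$ agrees with $V_{\mu+\chi}$ up to any prescribed depth.

\begin{prop}\label{prop:trace}
In $\cM_S^t$ it holds that
\[
d(\tau,\mu)=\prod_{\beta\in R^+}\frac{q^{(\mu+\tau+\rho,\beta)}-t^\beta q^{-(\mu+\tau+\rho,\beta)}}{q^{(\mu+\rho,\beta)}-t^\beta q^{-(\mu+\rho,\beta)}} .
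\]
Moreover, these numbers determine $t$.
\end{prop}
\begin{proof}
The partial trace can be evaluated on the highest weight vector of $M_S(\mu)$. So it involves only finitely many weight spaces of $V_\tau\otimes M_S(\mu)$, and as vector spaces these do not depend on $t$. Consider the canonical maps
\[
M_S(\mu+\tau)\xrightarrow{\ A\ }V_\tau\otimes M_S(\mu)\xrightarrow{\ A'\ }M_S(\mu+\tau)^\vee ,
\]
where $\vee$ denotes the restricted dual. They are polynomial in $t$, the composite $A'A$ is the Shapovalov form, and our idempotent is $A(A'A)^{-1}A'$. Hence $d(\tau,\mu)$ is the value of a rational function of $t$ which is regular at the non-resonant points.

At $t=t(\chi)$ with $\chi\gg0$, this function computes the partial trace of the projection of $V_\tau\otimes V_{\mu+\chi}$ onto $V_{\mu+\chi+\tau}$. That is the ratio of the quantum dimensions of $V_{\mu+\chi+\tau}$ and $V_{\mu+\chi}$, which by Weyl's formula is the stated product. These points are Zariski dense, so the formula holds in general.

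Letting $\tau$ tend to infinity in a regular direction, we recover the function
\begin{equation}\label{eq:D}
D(\mu):=\prod_{\beta\in\Xi_S}\big(1-t^\beta q^{-2(\mu+\rho,\beta)}\big),\qquad\mu\in P_S^+ .
\end{equation}
This is a polynomial in the variables $q^{-2(\mu+\rho,\alpha_i)}$, known on a Zariski dense set. Its linear coefficients are the $-t_i$, for $i\notin S$.
\end{proof}

\section{From Branching Rules to Highest Weight Modules}\label{sec:fibre}

In this section $\cM$ is an arbitrary module category of flag type $S$. We construct a module functor from $\cM$ to the modules over some $U^{a,b}$, and then show that the labelling can be chosen to make every $a_i$ equal to $1$. We abbreviate $\Lambda:=\Lambda_S$ and $\Lambda^+:=\Lambda_S^+$.

\subsection{Modules over the Homogeneous Coordinate Ring}

Let $\iota:V_{\sigma+\tau}\to V_\sigma\otimes V_\tau$ be the embedding sending $v_{\sigma+\tau}$ to $v_\sigma\otimes v_\tau$. The duals of these maps define the product of the \emph{quantum homogeneous coordinate ring}
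\[
\cS:=\bigoplus_{\tau\in\Lambda^+}V_\tau^* .
\]
Evaluation at the vectors $v_\tau$ is a character of $\cS$, which plays the role of the base point.

By an \emph{$\cS$-module} we mean a graded right module $\Gamma=\bigoplus_{\lambda\in\Lambda}\Gamma_\lambda$, where each $\Gamma_\lambda$ is a direct sum of objects of $\cC$ and the action is $U$-linear. Its \emph{fibre} $\Gamma(e)$ is the quotient of $\bigoplus_\lambda\Gamma_\lambda\otimes\bC_\lambda$ by the relations
\[
\gamma\psi\otimes1_{\lambda+\tau}=\psi(v_\tau)\,\gamma\otimes1_\lambda,\qquad\gamma\in\Gamma_\lambda,\ \psi\in V_\tau^* .
\]
The map $\bC_\tau\to V_\tau$ with $1\mapsto v_\tau$ is $U_q(\fp_S)$-linear, so $\Gamma(e)$ is a $U_q(\fp_S)$-module. Over $U_q(\fl_S)$ it is a direct sum of modules $Y_\mu$.

For $\kappa\in P_S^+$, let $\Gamma_\lambda^\kappa\subseteq\Gamma_\lambda$ be the space of vectors of weight $-\lambda-\kappa$ killed by all $F_i$. Let $\Gamma(e)^\kappa\subseteq\Gamma(e)$ be the space of vectors of weight $-\kappa$ killed by the $F_j$, for $j\in S$. Its dimension is the multiplicity of $Y_\kappa^*$ in $\Gamma(e)$. Multiplication by the elements $v_\tau^*$ makes the spaces $\Gamma^\kappa_\lambda$ into a direct system over $\Lambda$, ordered by $\Lambda^+$.

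\begin{lem}\label{lem:fibre}
The natural map $\varinjlim_\lambda\Gamma_\lambda^\kappa\to\Gamma(e)^\kappa$ is bijective.
\end{lem}
\begin{proof}
Both sides are right exact in $\Gamma$ and preserve direct sums. Every $\cS$-module has a presentation by direct sums of free modules $X\otimes\cS$, with $X\in\cC$ placed in some degree $\lambda_0$. So it is enough to treat such a module. Its fibre is $X\otimes\bC_{\lambda_0}$, and the map from $\Gamma^\kappa_{\lambda_0+\tau}\subseteq X\otimes V_\tau^*$ is evaluation at $v_\tau$. For $\tau\gg0$ this is a bijection onto $\Gamma(e)^\kappa$ by Lemma~\ref{lem:PRV}(2).
\end{proof}

\subsection{The Fibre of a Relative Hopf Module}

We first locate the coordinate ring inside $\cM$.

\begin{lem}\label{lem:s}
There are non-zero morphisms $s_{\tau,\lambda}:m_{\lambda+\tau}\to V_\tau\otimes m_\lambda$, for $\lambda\in\Lambda$ and $\tau\in\Lambda^+$, such that
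\begin{equation}\label{eq:assoc}
(1\otimes s_{\tau,\lambda})\,s_{\sigma,\lambda+\tau}=(\iota\otimes1)\,s_{\sigma+\tau,\lambda}.
\end{equation}
\end{lem}
\begin{proof}
By the branching rules, the spaces $\Hom(m_{\lambda+\tau},V_\tau\otimes m_\lambda)$ and $\Hom(m_{\lambda+\tau+\sigma},V_\sigma\otimes V_\tau\otimes m_\lambda)$ are one-dimensional. Choose the $s_{\tau,\lambda}$ to be arbitrary non-zero elements. Both sides of \eqref{eq:assoc} are then split monomorphisms, so they differ by a non-zero scalar. Since the maps $\iota$ are coassociative, these scalars form a $\bC^\times$-valued $2$-cocycle on the nerve of the ordered set $\Lambda$. This set is directed, so its nerve is contractible, and the cocycle can be removed by rescaling.
\end{proof}

For $m\in\cM$, define
\[
\Gamma(m)_\lambda:=\bigoplus_{\sigma\in P^+}V_\sigma^*\otimes\Hom(m_\lambda,V_\sigma\otimes m).
\]
Equivalently, this space is spanned by bilinear symbols $[\varphi,f]$, where $V\in\cC$, $\varphi\in V^*$, and $f:m_\lambda\to V\otimes m$, subject to $[\varphi\circ g,f]=[\varphi,(g\otimes1)f]$ for all morphisms $g$ of $\cC$. By \eqref{eq:assoc}, the formula
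\[
[\varphi,f]\,\psi:=[\varphi\otimes\psi,(1\otimes f)s_{\tau,\lambda}],\qquad\psi\in V_\tau^*,
\]
makes $\Gamma(m)$ an $\cS$-module. Here we identify $V^*\otimes V_\tau^*$ with $(V_\tau\otimes V)^*$. We define
\[
\omega(m):=\Gamma(m)(e).
\]
Since $\Hom_U(V^*,\Gamma(m)_\lambda)=\Hom(m_\lambda,V\otimes m)$, duality gives natural isomorphisms $\Gamma(X\otimes m)\simeq X\otimes\Gamma(m)$, compatible with tensor products in $X$. Hence $\omega$ is a module functor from $\cM$ to $U_q(\fp_S)$-modules, and we identify $\omega(X\otimes m)$ with $X\otimes\omega(m)$.

For $f:m_\lambda\to V\otimes m$, consider the vector
\[
f^\natural:=\sum_ke_k\otimes\big([e^k,f]\otimes1_\lambda\big)\in V\otimes\omega(m).
\]
It is singular of weight $\lambda$, and is killed by $F_j$, for $j\in S$. Writing $\xi_\lambda:=(\id_{m_\lambda})^\natural\in\omega(m_\lambda)$, we have $f^\natural=\omega(f)\xi_\lambda$. The defining relations of $\omega(m)$ say precisely that
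\begin{equation}\label{eq:univ}
\big((g\otimes1)f\big)^\natural=(g\otimes1)f^\natural,\qquad\big((1\otimes f)s_{\tau,\lambda}\big)^\natural=v_\tau\otimes f^\natural .
\end{equation}
This gives a \emph{universal property}. If $N$ is a vector space, then any linear assignment $f\mapsto f^N\in V\otimes N$ that satisfies the two identities \eqref{eq:univ} has the form $f^N=(1\otimes T)f^\natural$, for a unique linear map $T:\omega(m)\to N$.

\begin{prop}\label{prop:char}
The map $f\mapsto f^\natural$ is injective. For $\mu\in P_S^+$, the module $\omega(m_\mu)$ has character $\ch Y_\mu\cdot Z_S$, and its singular vectors are the multiples of its highest weight vector.
\end{prop}
\begin{proof}
In the direct system of Lemma~\ref{lem:fibre}, the vector $\xi_\lambda$ is represented by the non-zero elements $[v_\tau^*,s_{\tau,\lambda}]$. Hence $\xi_\lambda\neq0$. A non-zero morphism $f$ out of $m_\lambda$ is a split monomorphism, so $f^\natural=\omega(f)\xi_\lambda\neq0$.

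Next, $\Gamma(m)_\lambda^\kappa$ consists of the elements $[v^*_{\lambda+\kappa},f]$, for $f\in\Hom(m_\lambda,V_{\lambda+\kappa}\otimes m)$. The image of such an element in $\omega(m)$ is $(v_{\lambda+\kappa}^*\otimes\id)f^\natural$. By Lemma~\ref{lem:PRV}(1) it is non-zero whenever $f$ is. So the maps to the direct limit are injective, and the multiplicity of $Y_\kappa^*$ in $\omega(m_\mu)$ is
\[
\lim_{\lambda\gg0}\dim\Hom_{U_q(\fl_S)}(\bC_\lambda,V_{\lambda+\kappa}\otimes Y_\mu).
\]
Up to any given depth, $e^{-\lambda}\ch V_{\lambda+\kappa}$ agrees with $\ch Y_\kappa\cdot Z_S$ for $\lambda\gg0$. So the limit is the multiplicity of $\ch Y_\kappa^*$ in $\ch Y_\mu\cdot Z_S$, which proves the character formula.

Finally, fix $n\geq0$, and choose $\tau\in\Lambda^+$ with $(\tau,\alpha_i^\vee)\geq n$ for all $i\notin S$. Put $\mu':=\mu-\tau\in P_S^+$, and let $\nu$ be a weight of depth at most $n$ below $\mu'$. By Lemma~\ref{lem:PRV}(1), the space of singular vectors of weight $\tau+\nu$ in $V_\tau\otimes\omega(m_{\mu'})$ has dimension equal to the multiplicity of $Y_\nu$ in $\omega(m_{\mu'})$. Since $\ch V_\tau$ agrees with $e^\tau Z_S$ up to depth $n$, this is also the multiplicity of $m_{\tau+\nu}$ in $V_\tau\otimes m_{\mu'}$.

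Decompose $V_\tau\otimes m_{\mu'}$ into simple objects. The highest weight vectors of their fibres are singular, and by the count just made they span all singular vectors of depth at most $n$. One of the summands is $m_\mu$. Hence $\omega(m_\mu)$ has no further singular vectors of depth at most $n$, and $n$ was arbitrary.
\end{proof}

\subsection{The Lowering Operators}

We now extend the action of $U_q(\fp_S)$ on the fibres.

\begin{prop}\label{prop:lowering}
There are pairs $(a_i,b_i)\in(\{1\}\times\bC)\cup\{(0,1)\}$, for $i\notin S$, such that $\omega$ lifts to a module functor from $\cM$ to $U^{a,b}$-modules.
\end{prop}
\begin{proof}
Fix $i\notin S$, and drop the index from $E_i$, $F_i$, and $K_i$. Put $r:=q_i$, $\langle\lambda\rangle:=(\lambda,\alpha_i^\vee)$, and $[n]:=(r^n-r^{-n})/(r-r^{-1})$. We divide the proof into three steps.

1. \emph{The parameter.} By Proposition~\ref{prop:char}, the space $\omega(m_\lambda)[\lambda-\alpha_i]$ is one-dimensional, and is spanned by a vector $\eta_\lambda$ with $E\eta_\lambda=\xi_\lambda$. For $\tau\in\Lambda^+$, weight considerations give
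\[
\omega(s_{\tau,\lambda})\eta_{\lambda+\tau}=y(\tau,\lambda)\,Fv_\tau\otimes\xi_\lambda+z(\tau,\lambda)\,v_\tau\otimes\eta_\lambda ,
\]
where the first term is present only if $\langle\tau\rangle>0$. Applying $E$, we find that
\begin{equation}\label{eq:z}
z(\tau,\lambda)=1-[\langle\tau\rangle]\,r^{\langle\lambda\rangle}y(\tau,\lambda).
\end{equation}
Now apply $\omega$ to \eqref{eq:assoc}, and evaluate on $\eta_{\lambda+\tau+\sigma}$. Comparing the coefficients of $Fv_\sigma\otimes v_\tau\otimes\xi_\lambda$ gives $y(\sigma,\lambda+\tau)=y(\sigma+\tau,\lambda)$ whenever $\langle\sigma\rangle>0$. It follows that $y(\tau,\lambda)$ depends only on $\lambda+\tau$, and we denote it by $y(\lambda+\tau)$. Comparing the coefficients of $v_\sigma\otimes Fv_\tau\otimes\xi_\lambda$ then gives
\begin{equation}\label{eq:y}
z(\sigma,\nu)\,y(\nu)=r^{-\langle\sigma\rangle}y(\nu+\sigma),\qquad\nu\in\Lambda,\ \sigma\in\Lambda^+ .
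\end{equation}

By \eqref{eq:z} and \eqref{eq:y}, we have $y(\nu)=0$ if and only if $y(\nu+\sigma)=0$. So $y$ vanishes either everywhere or nowhere. In the first case $z=1$, and we put $(a_i,b_i):=(0,1)$. In the second case the two equations give
\[
\frac{r^{\langle\nu+\sigma\rangle}}{y(\nu+\sigma)}-\frac{r^{\langle\nu\rangle}}{y(\nu)}=\frac{r^{2\langle\nu+\sigma\rangle}-r^{2\langle\nu\rangle}}{r-r^{-1}} .
\]
Hence $y(\nu)^{-1}=(r^{\langle\nu\rangle}-b_ir^{-\langle\nu\rangle})/(r-r^{-1})$ for some constant $b_i$, and we put $a_i:=1$. In both cases, the vectors
\[
\zeta_\lambda:=\frac{a_ir^{\langle\lambda\rangle}-b_ir^{-\langle\lambda\rangle}}{r-r^{-1}}\,\eta_\lambda
\]
satisfy
\begin{equation}\label{eq:zeta}
\omega(s_{\tau,\lambda})\zeta_{\lambda+\tau}=a_iFv_\tau\otimes\xi_\lambda+K^{-1}v_\tau\otimes\zeta_\lambda .
\end{equation}

2. \emph{The operator.} For $f:m_\lambda\to V\otimes m$, put
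\[
f':=(K\otimes1)\big(\omega(f)\zeta_\lambda-a_i(F\otimes1)f^\natural\big)\in V\otimes\omega(m).
\]
This assignment clearly satisfies the first identity in \eqref{eq:univ}. For the second, let $h:=(1\otimes f)s_{\tau,\lambda}$. Using \eqref{eq:zeta} and the coproduct of $F$, we obtain
\begin{align*}
\omega(h)\zeta_{\lambda+\tau}&=a_iFv_\tau\otimes f^\natural+K^{-1}v_\tau\otimes\omega(f)\zeta_\lambda,\\
a_i(\Delta(F)\otimes1)h^\natural&=a_iFv_\tau\otimes f^\natural+K^{-1}v_\tau\otimes a_i(F\otimes1)f^\natural .
\end{align*}
Subtracting gives $h'=v_\tau\otimes f'$. By the universal property, there is a unique operator $F$ on $\omega(m)$ such that
\begin{equation}\label{eq:F}
(a_iF\otimes1+K^{-1}\otimes F)f^\natural=\omega(f)\zeta_\lambda,\qquad\text{for all }f:m_\lambda\to V\otimes m .
\end{equation}
It has weight $-\alpha_i$, is natural in $m$, and sends $\xi_\lambda$ to $\zeta_\lambda$. Applying \eqref{eq:F} to morphisms $m_\lambda\to V\otimes X\otimes m$, and using uniqueness, we see that $F$ acts on $\omega(X\otimes m)=X\otimes\omega(m)$ as $a_iF\otimes1+K^{-1}\otimes F$. This agrees with \eqref{eq:coaction}.

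3. \emph{The relations.} For any index $k$, consider the natural operator
\[
C:=[E_k,F]-\delta_{ki}\frac{a_iK-b_iK^{-1}}{r-r^{-1}} .
\]
By \eqref{eq:coaction} it acts on $V\otimes\omega(m)$ as $K^{-1}\otimes C$. By the choice of $\zeta_\lambda$ it kills every $\xi_\lambda$. Hence $(K^{-1}\otimes C)f^\natural=\omega(f)C\xi_\lambda=0$ for all $f$, and so $C=0$. This proves \eqref{eq:EF}.

It follows that each Serre element in the $F_i$ commutes with all the $E_k$. Suppose that one of them acts non-trivially on $\omega(m_\mu)$, and take a vector of maximal weight that it does not kill. The image of this vector is singular, of weight less than $\mu$. This contradicts Proposition~\ref{prop:char}.
\end{proof}

\subsection{The Choice of Complex Structure}\label{sub:chamber}

The pairs $(a_i,b_i)$ depend on the labelling of $\cM$. If some $a_i$ and some $b_k$ both vanish, then the operators just constructed need not generate the fibres. In this subsection we show that this can be avoided.

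Let $V\in\cC$ be the module whose highest weight is the highest root, equipped with an invariant inner product. For $J\subseteq\Pi$, let $V^J\subseteq V[0]$ be the space of $U_q(\fl_J)$-invariants. As in the classical case, it has dimension $|\Pi\setminus J|$.

For each $k$, decompose $V$ under the subalgebra generated by $E_k,F_k,K_k^{\pm1}$. Let $T_k$ be the operator on $V[0]$ that acts on the zero weight vectors of the $(2j+1)$-dimensional summands by
\[
(-1)^jq_k^{-j(j+1)} .
\]
Since $q>1$, it is a contraction, and $\|T_kz\|=\|z\|$ only if $E_kz=F_kz=0$, in which case $T_kz=z$. These operators are limits of the dynamical Weyl group operators of~\cite{EV}, but we only need the following elementary property.

Let $p\in\Hom_U(V_\tau\otimes V,V_\tau)$, $z\in V[0]$, and $\nu\in W\tau$. We denote by $\langle p,z\rangle_\nu$ the scalar by which $p(\,\cdot\otimes z)$ acts on the line $V_\tau[\nu]$.

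\begin{lem}\label{lem:rankone}
If $(\nu,\alpha_k)\leq0$, then $\langle p,z\rangle_\nu=\langle p,T_kz\rangle_{s_k\nu}$.
\end{lem}
\begin{proof}
We drop the index $k$, and put $r:=q_k$. The line $V_\tau[\nu]$ generates a simple module $N$ over $E,F,K^{\pm 1}$, of dimension $n+1$ say. Its lowest weight vector $u_-$ has weight $\nu$, and its highest weight vector $u_+$ has weight $s_k\nu$. For $x\in V$, let $p_x\in\End(N)$ be $p(\,\cdot\otimes x)$ followed by a fixed equivariant projection onto $N$. Equivariance of $p$ means that
\[
p_{Ex}=Ep_x-p_{Kx}E,\qquad p_{Fx}=(Fp_x-p_xF)K .
\]
We may assume that $z=F^jx$, where $Ex=0$ and $Kx=r^{2j}x$. Then $Ep_x=r^{2j}p_xE$, so $p_x$ is determined by $p_xu_-$, and comparing weights gives $p_x=cE^jK^{-j}$ for a scalar $c$.

In the expansion of $p_z$, only one term contributes on $u_-$, and only one on $u_+$. They give
\[
p_zu_-=c\,F^jE^ju_-,\qquad p_zu_+=c\,(-1)^jE^jK^{-j}(FK)^ju_+=c\,(-1)^jr^{j(j+1)}E^jF^ju_+ .
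\]
The operator $F^jE^j$ acts on $u_-$ by the same scalar as $E^jF^j$ does on $u_+$, and the lemma follows.
\end{proof}

Let $\xi_0^*$ be the functional on $\omega(m_0)$ that sends $\xi_0$ to $1$ and kills the other weight spaces. Consider the map
\[
\ell:\Hom(m_0,V\otimes m_0)\to V^S,\qquad f\mapsto(\id\otimes\xi_0^*)f^\natural .
\]
If we expand a singular vector of $X\otimes\omega(m_0)$, for $X\in\cC$, in a weight basis of $X$, then its coefficients of maximal weight are singular. So by Proposition~\ref{prop:char}, the map $\id\otimes\xi_0^*$ is injective on singular vectors. Hence $\ell$ is injective, and by the branching rules it is bijective.

For each $w\in\cW_S$, the relabelled category $\cM^w$ gives in the same way a map $\ell^w$, with the same domain and with values in $V^{wS}$. Fix a basis $\{f_n\}$ of this common domain, and define
\[
\mathcal N(w):=\sum_n\|\ell^w(f_n)\|^2 .
\]

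\begin{prop}\label{prop:chamber}
If $w$ minimises $\mathcal N$, then the parameters of $\cM^w$ satisfy $a_i=1$ for all $i$.
\end{prop}
\begin{proof}
After relabelling we may assume that $w=1$. Suppose that $(a_i,b_i)=(0,1)$ for some $i\notin S$. Put $J:=S\cup\{\alpha_i\}$ and $u:=w_Jw_S$. Then $S':=uS$ is contained in $J$, so $u\in\cW_S$. We will show that $\mathcal N(u)<\mathcal N(1)$.

Let $f:m_0\to V\otimes m_0$, let $\tau\in\Lambda_{S'}^+$, and put $\nu:=u^{-1}\tau=w_J\tau\in\Lambda_S$. The space $\Hom(m_\nu,V_\tau\otimes m_0)$ is spanned by a single morphism $s$. So for each $p\in\Hom_U(V_\tau\otimes V,V_\tau)$ there is a scalar $c$ with
\begin{equation}\label{eq:c}
(p\otimes1)(1\otimes f)s=c\,s .
\end{equation}
We compute $c$ in both labellings.

In $\cM^u$ we have $m_\nu=m^u_\tau$, and $s$ is a multiple of the morphism $s_{\tau,0}$ of Lemma~\ref{lem:s}. Applying $\natural$ and then $\id\otimes\xi_0^*$ to \eqref{eq:c}, and using \eqref{eq:univ}, we get
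\[
c=\langle p,\ell^u(f)\rangle_\tau .
\]

Now we return to the original labelling. Consider the map $\phi:=(\id\otimes\xi_0^*)\,\omega(f)$ from $\omega(m_0)$ to $V$. By \eqref{eq:coaction} it satisfies $\phi(F_kx)=a_kF_k\phi(x)$ for all $k$. The vector $\phi(\xi_0)=\ell(f)$ is killed by the $F_j$, for $j\in S$, and $a_i=0$. So $\phi$ kills the image of $\xi_0$ under every non-empty monomial in the $F_k$, for $k\in J$.

Let $Q_J^+$ be the monoid generated by $J$. For $\beta\in R_J^+\setminus R_S^+$ we have $a^\beta=0$ and $b^\beta=1$, so Proposition~\ref{prop:simple} applies to $\fl_J$. Comparing characters, we see that these monomials, applied to $\xi_0$, span $\omega(m_0)[-\beta]$ for every non-zero $\beta\in Q_J^+$. Hence $\phi$ vanishes on all these weight spaces.

Since $\tau-\nu\in Q_J^+$, we can write
\[
s^\natural\in v\otimes\xi_0+\sum_{0\neq\beta\in Q_J^+}V_\tau[\nu+\beta]\otimes\omega(m_0)[-\beta],
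\]
where $v\in V_\tau[\nu]$. Moreover $v\neq0$, because $s^\natural$ is a non-zero singular vector. Thus $(1\otimes\phi)s^\natural=v\otimes\ell(f)$, and \eqref{eq:c} gives
\[
c=\langle p,\ell(f)\rangle_\nu .
\]

Choose a reduced expression $w_J=s_{k_l}\cdots s_{k_1}$, and put $T:=T_{k_l}\cdots T_{k_1}$. The weight $\nu$ is antidominant for $J$, so Lemma~\ref{lem:rankone} applies at each step of the path from $\nu$ to $w_J\nu=\tau$. We conclude that
\[
\langle p,\ell^u(f)\rangle_\tau=\langle p,T\ell(f)\rangle_\tau,\qquad\text{for all }p .
\]
Take $\tau\gg0$ with respect to $S'$. By Lemma~\ref{lem:PRV}(1), applied to $N=V^*$, the functionals $\langle p,\cdot\,\rangle_\tau$ are then exactly the $U_q(\fl_{S'})$-invariant functionals on $V$. Hence $\ell^u(f)$ is the orthogonal projection of $T\ell(f)$ onto $V^{S'}$, and so $\|\ell^u(f)\|\leq\|\ell(f)\|$.

Every simple reflection of $W_J$ occurs in $w_J$, so equality forces $\ell(f)\in V^J$. But the $\ell(f_n)$ span $V^S$, which is strictly larger than $V^J$. Hence $\mathcal N(u)<\mathcal N(1)$, contradicting minimality.
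\end{proof}

\section{The Classification}\label{sec:class}

In this section we prove the main theorems. We begin with the algebraic classification, then turn to actions on $C^*$-algebras, and finish with the generalised Grassmannians.

\subsection{Noncommutative Flag Manifolds}

An equivalence of module categories of flag type is called \emph{labelled} if it preserves the labels of the simple objects.

\begin{prop}\label{prop:recon}
Let $\cM$ have flag type $S$, and let $(a,b)$ be as in Proposition~\ref{prop:lowering}. Assume that $(a^\beta,b^\beta)\neq(0,0)$ for all $\beta\in\Xi_S$. Then $(a,b)$ is non-resonant, and $\omega$ is a labelled equivalence $\cM\to\cM_S^{a,b}$.
\end{prop}
\begin{proof}
Choose $\lambda\in\Lambda_S$ with $-\lambda\gg0$. The hypothesis of Proposition~\ref{prop:simple}(1) then holds for $\lambda$. Indeed, it is automatic when $a^\beta b^\beta=0$, and otherwise $q^{2(\lambda+\rho,\beta)-n(\beta,\beta)}<|b^\beta/a^\beta|$ for all $n\geq1$. So $L(\lambda)$ has the same character as $\omega(m_\lambda)$. Since $L(\lambda)$ is a quotient of the submodule generated by $\xi_\lambda$, this vector generates $\omega(m_\lambda)$.

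Let $\mu\in P_S^+$, and choose $X\in\cC$ such that $m_\mu$ occurs in $X\otimes m_\lambda$. Let $n$ be the number of simple summands of $X\otimes m_\lambda$, which is also the number of simple $U_q(\fl_S)$-summands of $X$. By \eqref{eq:coaction} and induction on weights, $N:=X\otimes\omega(m_\lambda)$ is generated under the $F_k$ by $X\otimes\xi_\lambda$. This subspace is in turn generated by $n$ vectors under the $F_j$, for $j\in S$. Hence
\[
\dim\Big(N\big/\sum\nolimits_kF_kN\Big)\leq n .
\]
On the other hand, $N$ is a direct sum of $n$ fibres of simple objects, and the highest weight vector of each contributes to this quotient. So each of these fibres, and in particular $\omega(m_\mu)$, is generated by its highest weight vector.

By Proposition~\ref{prop:char}, every non-zero submodule of $\omega(m_\mu)$ contains this vector. Hence $\omega(m_\mu)\simeq L(\mu)$, and comparing characters shows that $M_S(\mu)$ is simple. As $\mu$ was arbitrary, $(a,b)$ is non-resonant by Proposition~\ref{prop:simple}(2). Finally, $\omega$ is a module functor between semisimple categories which is bijective on simple objects, so it is an equivalence.
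\end{proof}

\begin{thm}\label{thm:main}
Let $\fg$ be a complex simple Lie algebra, let $S\subseteq\Pi$, and let $q>1$.
\begin{enumerate}
\item For every $t\in\bC^{\Pi\setminus S}$ satisfying \eqref{eq:nonres}, the category $\cM_S^t$ has flag type $S$. Distinct values of $t$ give categories with no labelled equivalence between them.
\item For every module category $\cM$ of flag type $S$, there exist $w\in\cW_S$, a non-resonant $t\in\bC^{\Pi\setminus wS}$, and a labelled equivalence $\cM^w\simeq\cM^t_{wS}$.
\end{enumerate}
In particular, every noncommutative flag manifold of type $S$ is isomorphic, as a $U_q(\fg)$-module algebra, to one of the algebras $B^t_{wS}$.
\end{thm}
\begin{proof}
1. This is Proposition~\ref{prop:existence} together with Proposition~\ref{prop:trace}.

2. Choose $w$ as in Proposition~\ref{prop:chamber}. Then $a^\beta=1$ for all $\beta$, so Proposition~\ref{prop:recon} applies to $\cM^w$. The resulting equivalence preserves $m_0$, which gives the last statement.
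\end{proof}

The standard quantum flag manifolds sit at the origins of these families. We write $S^*:=-w_0S$.

\begin{cor}\label{cor:standard}
The algebra $B^0_{S^*}$ is isomorphic to $\OO_q(G/L_S)$.
\end{cor}
\begin{proof}
Apply the theorem to $\cC_S$, to get $\cC_S^w\simeq\cM^t_{wS}$. Let $\lambda\in\Lambda_{wS}$, and let $\tau\gg0$ with respect to $wS$. In $\cC_S^w$, the idempotent defining $d(\tau,\lambda)$ is the projection onto the line $V_\tau[w^{-1}\tau]$. So
\begin{equation}\label{eq:dstandard}
d(\tau,\lambda)=q^{-2(\rho,w^{-1}\tau)},
\end{equation}
independently of $\lambda$. By Proposition~\ref{prop:trace}, the left side tends to $q^{2(\rho,\tau)}$ as $\lambda$ tends to infinity in the dominant direction. In the opposite direction it tends to $q^{2(\rho,\tau)}\prod q^{-2(\tau,\beta)}$, with the product taken over those $\beta\in\Xi_{wS}$ for which $t^\beta\neq0$. Hence $t=0$ and $(\rho,w^{-1}\tau)=-(\rho,\tau)$. The second equality forces $w^{-1}\tau=w_0\tau$, and comparing stabilisers gives $wS=S^*$.
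\end{proof}

\subsection{Compact Noncommutative Flag Manifolds}

Let $G_q$ be the compact quantum group with representation category $\cC$. By~\cite{DY1}, the ergodic actions of $G_q$ on unital $C^*$-algebras correspond to connected module $C^*$-categories with a distinguished simple object. The category consists of the finitely generated equivariant Hilbert modules, and the distinguished object is the algebra itself.

We call an ergodic action a \emph{compact noncommutative flag manifold of type $S$} if its category has flag type $S$, with the algebra labelled by $0$. Equivalently, its equivariant $K_0$-group is isomorphic to that of $G/L_S$, as an ordered module over the representation ring, with matching unit classes.

\begin{thm}\label{thm:unitary}
For a non-resonant $t\in\bC^{\Pi\setminus S}$, put $\Sigma:=\{\alpha_i\notin S\mid t_i\neq0\}$. The following are equivalent:
\begin{enumerate}
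\item $\cM_S^t$ admits the structure of a module $C^*$-category,
\item $t^\beta\in(-\infty,0]$, for all $\beta\in\Xi_S$,
\item $t_i<0$ for all $i\in\Sigma$, and each connected component of the Dynkin subdiagram $S\cup\Sigma$ contains at most one node of $\Sigma$, which has coefficient $1$ in the highest root of that component.
\end{enumerate}
The $C^*$-structure is then unique up to labelled unitary equivalence. Hence the compact noncommutative flag manifolds of type $S$ are precisely the completions of the algebras $B^t_{wS}$, where $w\in\cW_S$ and $t$ satisfies (3) with respect to $wS$.
\end{thm}
\begin{proof}
(1) $\Rightarrow$ (2). In a module $C^*$-category, the partial trace of a non-zero projection is positive. So by Proposition~\ref{prop:trace}, the function $D$ of \eqref{eq:D} has constant argument on $P_S^+$. Fix $\beta\in\Xi_S$ and $\mu\in P$, and evaluate $D$ at $\mu+n\mu_\beta$, with $\mu_\beta$ as in \eqref{eq:mubeta}. This weight lies in $P_S^+$ for large $n$. The factor indexed by $\beta$ does not depend on $n$. As $n\to\infty$, the argument of every other factor converges to a limit independent of $\mu$. Hence the argument of $1-t^\beta q^{-2(\mu+\rho,\beta)}$ is the same for all $\mu\in P$. Letting $(\mu,\beta)\to+\infty$ shows that these numbers are positive. Letting $(\mu,\beta)\to-\infty$ then shows that $t^\beta\leq0$.

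(2) $\Rightarrow$ (1). For real $t$, the formulas $E_i^*=K_iF_i$ and $K_i^*=K_i$ make $U^t$ a comodule $*$-algebra. So $M_S(\mu)$ carries an invariant Hermitian form, normalised on the highest weight vector and polynomial in $t$. It is non-degenerate when $t$ is non-resonant.

On any given weight space, the form is positive definite at $t(\chi)$ for $\chi\gg0$, since it is then the invariant inner product of $V_{\mu+\chi}$. As $q>1$, these points accumulate at $0$. So the form is positive semidefinite at the non-resonant point $0$, and hence positive definite there. If $t$ satisfies (2), then the whole segment from $0$ to $t$ is non-resonant, and the form is positive definite at $t$. With these inner products $\cM_S^t$ is a module $C^*$-category.

(2) $\Leftrightarrow$ (3). We have $t^\beta\neq0$ exactly when $\beta$ is supported in $S\cup\Sigma$. Condition (3) says that $t_i<0$ for $i\in\Sigma$, and that every such root has depth at most $1$, which implies (2). Conversely, (2) gives $t_i<0$ for $i\in\Sigma$. Positive roots are built up by adding one simple root at a time. So if some root supported in $S\cup\Sigma$ had depth at least $2$, then one would have depth exactly $2$, and for this root $t^\beta>0$.

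For uniqueness we use a polar decomposition argument, as in~\cite{Reu}. Let $\Phi$ be a labelled equivalence of module $C^*$-categories, with structure maps $J_{V,m}:\Phi(V\otimes m)\to V\otimes\Phi(m)$. By semisimplicity we may assume that $\Phi$ is a $*$-functor. Write $J_{V,m}^*J_{V,m}=\Phi(h_{V,m})$. Coherence and naturality of $J$ give
\[
h_{V\otimes V',m}=h_{V,V'\otimes m}\,(1\otimes h_{V',m}).
\]
The two positive factors commute by naturality, so the operators $h^{-1/2}$ satisfy the same identity. Hence the unitaries $J_{V,m}\Phi(h_{V,m}^{-1/2})$ make $\Phi$ a unitary module equivalence. The last statement now follows from Theorem~\ref{thm:main}.
\end{proof}

Condition (3) says that $L_{S\cup\Sigma}/L_S$ is a Hermitian symmetric space. For the full flag manifolds, it says that no two nodes of $\Sigma$ are adjacent. In type $A$ this recovers the restriction found in~\cite{Ho2}.

\subsection{Generalised Grassmannians}

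When a single node is omitted, there is no need to change the labelling.

\begin{cor}\label{cor:grass}
Let $S=\Pi\setminus\{\alpha_s\}$.
\begin{enumerate}
\item Up to labelled equivalence, the module categories of flag type $S$ are in bijection with the non-resonant points $t=b_s/a_s$ of $\bC\cup\{\infty\}$. The points $\infty$ and $0$ give the standard algebras $\OO_q(G/L_S)$ and $\OO_q(G/L_{S^*})$.
\item If $G/L_S$ is irreducible, that is, if $\alpha_s$ has coefficient $1$ in the highest root, then the points admitting a $C^*$-structure form the closed arc $(-\infty,0]\cup\{\infty\}$.
\item If $G/L_S$ is not irreducible, then every compact noncommutative flag manifold of type $S$ is isomorphic to one of the two standard ones.
\end{enumerate}
\end{cor}
\begin{proof}
The hypothesis of Proposition~\ref{prop:recon} is automatic here. So each category of flag type $S$ has a labelled equivalence with some $\cM_S^t$, or with the category given by $(a_s,b_s)=(0,1)$, to which we assign $t=\infty$. In $\cC_S$ we have $d(\tau,\lambda)=q^{-2(\rho,\tau)}$, as in \eqref{eq:dstandard}. In $\cM_S^t$, for finite $t$, these numbers tend to $q^{2(\rho,\tau)}$. Hence $\cC_S$ is the category with $t=\infty$, and it differs from all the others. Now (1) follows from Theorem~\ref{thm:main}(1) and Corollary~\ref{cor:standard}, and (2) and (3) follow from Theorem~\ref{thm:unitary}.
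\end{proof}

For $\fg=\mathfrak{sl}_2$, the arc in (2) gives the Podle\'s spheres.

\begin{remark}
For the irreducible flag manifolds, the cyclotomic Knizhnik--Zamolodchikov equations produce module $C^*$-categories for real $q$, whose branching rules are classical by construction~\cite{DNTY1}. In~\cite{DNTY2} they were compared with coideal subalgebras over formal power series. Corollary~\ref{cor:grass} applies at every fixed $q$. It shows that any construction with these branching rules, whether analytic or algebraic, gives one of the categories $\cM_S^{a,b}$. To identify which one, it suffices to compute the partial traces $d(\tau,\mu)$.
\end{remark}

\begin{remark}
When several nodes are omitted, the element $w$ of Theorem~\ref{thm:main} need not be unique, although each admissible $w$ determines $t$. Thus a labelled category has at least one and at most $|\cW_S|$ normal forms. In view of the Poisson classification~\cite{Lu}, and of the type $A$ case~\cite{Ho2}, one expects the finitely many families to glue as the affine charts of a toric variety. We have not determined these identifications. Nor do our arguments cover $q=1$, where the operators $T_k$ of \S\ref{sub:chamber} become isometries.
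\end{remark}

\end{document}
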